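# Explicit stable compactifications in every dimension: varieties of maximal Albanese dimension and minimal volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we determine the KSBA compactification of the moduli space of $n$-folds of general type and maximal Albanese dimension with the least possible volume, $K^n=2\cdot n!$. We give an equation for every stable limit. The normalized compactification is stratified by periodic tilings, and is locally a finite quotient of an explicit toric variety. For $n=2$, the case of surfaces with $p_g=q=2$ and $K^2=4$, there are exactly five boundary divisors.

## 1. Introduction

Moduli spaces of varieties of general type are compactified by stable varieties, which have semi log canonical (slc) singularities and ample canonical class [KSB88, Kol23]. The existence theorem does not say which stable varieties are limits of a given family.

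For varieties without a boundary divisor, complete answers are rare. Alexeev and Pardini [AP] found them for Campedelli surfaces with $\pi_1=\mathbb Z_2^3$ and Burniat surfaces with $K^2=6$. Further families of surfaces are treated in [AH23, FNWZ26], and products are reduced to their factors in [BHPS13].

Here we treat an entire numerical class in each dimension. A smooth $n$-fold of general type with generically finite Albanese map has volume at least $2\cdot n!$. When equality holds, its canonical model is a flat double cover of a principally polarized abelian variety, branched in a divisor $D\in|2\Theta|$. This is a theorem of Jiang [Jia21], which builds on the Severi inequality [Par05] and its extensions. Let $M_n$ be the moduli space of these canonical models, $\overline M_n$ its closure in the moduli space of stable varieties, and $\overline M_n^{\,\nu}$ the normalization.

**Theorem 1.** *For $n\ge2$, $\overline M_n$ is an irreducible component of the moduli space of stable varieties, of dimension $\frac{n(n+1)}2+2^n-1$.*

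1. *There is a finite stratification*
$$\overline M_n^{\,\nu}=\coprod_{r=0}^n\ \coprod_{\Delta}\ S_\Delta/\Gamma_\Delta ,$$
*where $\Delta$ runs over the regular $2\mathbb Z^r$-periodic tilings of $\mathbb R^r$ modulo $\mathrm{GL}(r,\mathbb Z)$. The codimension of a stratum is the dimension of the cone $\sigma_\Delta$ of convex functions attached to $\Delta$. (See Section 4.2 for the definitions.)*
2. *Near a point of this stratum, $\overline M_n^{\,\nu}$ is the quotient by a finite group of an explicit, locally toric chart $\overline Z_\Delta$.*
3. *The variety corresponding to $s\in S_\Delta$ is the double cover $X(s)$ of a stable semiabelic variety given in Definition 4.3. It is Cohen–Macaulay, and $2K$ is Cartier.*

To find the limit of a one-parameter family, one takes the convex envelope of the orders of vanishing of the Fourier coefficients of the equation of $D$ (Lemma 4.4).

For $n=2$ the varieties are exactly the canonical models of surfaces of general type with $p_g=q=2$ and $K^2=4$ [CMP14].

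**Theorem 2.** *The locus of singular surfaces in the sixfold $\overline M_2$ contains exactly five irreducible divisors. On two of them the general surface has one node, and on a third it has two nodes. On the remaining two it is non-normal, with double curve of genus $2$ and $1$ respectively.*

Theorem 1 has two further consequences. The boundary $\overline M_n\setminus M_n$ has a component of codimension $2^n-1$, so the failure of the boundary to be a divisor, noted in [AP], is unbounded (Corollary 4.6). For $n\ge3$, the same space compactifies a moduli component of *simply connected* terminal varieties (Corollary 4.7).

The degenerate abelian varieties and the periodic secondary cones used here come from Mumford [Mum72] and Alexeev [Ale02]. They describe limits of the pairs $(A,\epsilon D)$ with $0<\epsilon\ll1$. A double cover requires the coefficient $\frac12$, and raising a coefficient usually changes the limits: for Burniat surfaces it causes two blowups of the moduli space [AP]. The next theorem shows that here nothing changes.

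**Theorem 3.** *Let $(Y,D)$ be the stable semiabelic pair which is the limit of pairs $(A_t,D_t)$, where $D_t$ is numerically $m$ times a principal polarization. Then $(Y,\frac1mD)$ is slc.*

For $Y$ abelian this is due to Kollár ($m=1$) and Ein–Lazarsfeld [EL97, Prop. 3.5], and to Hacon [Hac11] in positive characteristic. For degenerate $Y$ and $m=1$, see [Ale96, Thm. 3.10] and [Ten14]; that case yields the stable limits of theta divisors. Our proof bounds discrepancies by means of the Frobenius trace, an idea of Hara and Watanabe [HW02].

**Remark 1.1.** We do not prove that $\overline M_n$ is normal, or that it is a connected component of the moduli space of stable varieties. The description does not extend unchanged to non-principal polarizations $L$. On a product with an elliptic factor, a member of $|2L|$ can then have a component of multiplicity $4$.

We work over $\mathbb C$.

## 2. Preliminaries

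### 2.1. Compact moduli of stable varieties

We use the following facts from [Kol23]. Stable varieties of fixed dimension and volume form a proper Deligne–Mumford stack with projective coarse space. Let $\mathcal Y$ be normal and flat over a disc, with $K_{\mathcal Y}+\mathcal B$ $\mathbb Q$-Cartier. Then the central fiber $(Y,\mathcal B|_Y)$ is slc iff $(\mathcal Y,Y+\mathcal B)$ is log canonical near $Y$. We refer to this as adjunction and its inversion.

The CM line bundle on the moduli space is ample [PX17]. Its degree on a family of $n$-folds over a complete curve $C$ is a fixed positive multiple of $K_{\mathcal X/C}^{n+1}$.

### 2.2. Double covers of abelian varieties

Write $e(a)=\exp(2\pi i a)$ and $\tau[v]=v^T\tau v$. For $\tau$ in the Siegel space $\mathbb H_n$, let $A_\tau=\mathbb C^n/(\mathbb Z^n+\tau\mathbb Z^n)$, and let $L=\mathcal O(\Theta)$ be the line bundle of Riemann's theta function $\theta$. The sections of $L^2$ are the functions
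$$f(\xi)=\sum_{v\in\mathbb Z^n}c_v\,e\big(\tfrac14\tau[v]+v\cdot\xi\big),\tag{2.1}$$
where $c_v$ depends only on $v$ mod $2$. A point $(\tau,c)$ of
$$\Omega=\mathbb H_n\times\mathbb P^{2^n-1}$$
thus defines a double cover $\pi\colon X(\tau,c)=\{w^2=f\}\to A_\tau$, branched in $D=\{f=0\}$. One has $K_X=\pi^*L$ and $K_X^n=2\cdot n!$. The general cover is smooth, since $|2\Theta|$ is free.

An isomorphism of principally polarized abelian varieties can be corrected by a unique translation so as to preserve $L$. Hence $\Gamma=\mathrm{Sp}(2n,\mathbb Z)$ acts on $\Omega$. If $X$ has canonical singularities, then $q(X)=n$ and $\pi$ is the Albanese map. So two such covers are isomorphic iff their parameters are $\Gamma$-equivalent.

Igusa's subgroup $\Gamma(4,8)$ acts trivially on $c$, and the theta constants embed $\mathcal A_n(4,8)=\mathbb H_n/\Gamma(4,8)$ in a projective space [Igu72]. The covers are parameterized algebraically by $\mathcal A_n(4,8)\times\mathbb P^{2^n-1}$.

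A small deformation of a smooth $X(\tau,c)$ has the same volume and has maximal Albanese dimension. By Jiang's theorem it lies in $M_n$. This proves the first sentence of Theorem 1.

The moduli space of stable varieties with an involution is finite over that of stable varieties, and the covering involution of a smooth $X$ is intrinsic. Therefore *a point of $\overline M_n^{\,\nu}$ determines a stable variety together with an involution*. In particular it determines the quotient pair $(Y,\frac12D)$.

## 3. Degenerate pluri-theta divisors

### 3.1. The irreducible components

Let $(A',\Theta')$ be a principally polarized abelian variety, possibly a point. Let $G$ be an extension of $A'$ by a torus with character lattice $\Lambda$. Then $G=\operatorname{Spec}_{A'}\bigoplus_{\lambda\in\Lambda}P_\lambda x^\lambda$, with $P_\lambda\in\operatorname{Pic}^0A'$. For a line bundle $H$ on $A'$ and a full-dimensional lattice polytope $\delta\subset\Lambda_{\mathbb R}$, put
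$$Y_\delta=\operatorname{Proj}_{A'}\bigoplus_{k\ge0}\ \bigoplus_{\lambda\in k\delta\cap\Lambda}H^k\otimes P_\lambda\,x^\lambda .$$
This is a bundle of toric varieties over $A'$, with open orbit $G$ and boundary $\partial Y_\delta$.

**Proposition 3.1.** *Suppose that $H\equiv m\Theta'$, and that no two interior points of $\delta$ differ by a nonzero element of $m\Lambda$. Let $D$ be the divisor of*
$$\sum_{\lambda\in\delta\cap\Lambda}f_\lambda x^\lambda,\qquad f_\lambda\in H^0(A',H\otimes P_\lambda),$$
*where $f_v\ne0$ for every vertex $v$. Then $(Y_\delta,\partial Y_\delta+\frac1mD)$ is log canonical.*

*Proof.* An invariant volume form $\eta$ on $G$ trivializes $K_{Y_\delta}+\partial Y_\delta$. Let $E$ be a prime divisor on a resolution of $Y_\delta$, and put $a=1+\operatorname{ord}_E\eta$ and $b=\operatorname{ord}_ED$. We must prove $b\le ma$.

Spread out the data over a finitely generated ring. For every large prime $p$ this gives the same situation, with the same $a$ and $b$, over an algebraically closed field of characteristic $p$. Put $j=\lfloor (p-1)/m\rfloor$. It suffices to prove
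$$jb\le(p-1)a\tag{3.1}$$
and let $p\to\infty$.

Let $C$ be the Cartier operator on rational forms of top degree, and define $\operatorname{Tr}$ by $C(h\eta)=\operatorname{Tr}(h)\eta$. If $s$ is a local equation of $E$, then $C$ sends $s^i\,ds/s$ to $s^{i/p}\,ds/s$ when $p\mid i$, and to zero otherwise. Expanding in local coordinates therefore gives
$$a+\operatorname{ord}_E\operatorname{Tr}(h)\ \ge\ \tfrac1p\,(a+\operatorname{ord}_Eh).\tag{3.2}$$

Choose a closed point $y$ in the center of $E$, with image $y'\in A'$. Choose a vertex $v$ whose affine chart contains $y$. Trivialize $H$ and, multiplicatively, the $P_\lambda$ near $y'$. Then $F=\sum f_\lambda x^{\lambda-v}$ is a local equation of $D$. By (3.2), inequality (3.1) follows once we find $u\in\mathcal O_{A',y'}$ such that $\operatorname{Tr}(uF^j)$ is a unit at $y$.

*The toric part.* Let $\operatorname{Tr}'$ be the analogous operator on $A'$. For a function $\varphi$ on $A'$, the trace $\operatorname{Tr}(\varphi x^\mu)$ equals $\operatorname{Tr}'(\varphi)x^{\mu/p}$ if $\mu\in p\Lambda$, and is zero otherwise.

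The exponents of $F^j$ lie in $j(\delta-v)$. Suppose this polytope contains $p\mu$ with $0\ne\mu\in\Lambda$. Then $\delta$ contains the segment from $v$ to $v+\frac pj\mu$, and $\frac pj>m$. Contracting the segment slightly towards an interior point of $\delta$, we find two interior points differing by $m\mu$. This is excluded. Since $v$ is a vertex, the constant term of $F^j$ is $f_v^j$. Hence
$$\operatorname{Tr}(uF^j)=\operatorname{Tr}'(uf_v^j).$$

*The abelian part.* Let $\operatorname{Fr}\colon A'\to A'^{(p)}$ be the relative Frobenius. The required $u$ exists iff $f_v^j\notin\mathfrak m_{y'}^{[p]}$ [Fed83]. Equivalently, $f_v^j$ must not vanish on the scheme-theoretic fiber $\Phi$ of $\operatorname{Fr}$ through $y'$. Suppose that it does.

Let $N$ be any line bundle on $A'^{(p)}$ in the class of $\Theta'^{(p)}$. The bundle $\operatorname{Fr}^*N\otimes(H\otimes P_v)^{-j}$ has class $(p-jm)\Theta'$, so it has a nonzero section. Thus the space of sections of $\operatorname{Fr}^*N$ vanishing on $\Phi$ is nonzero. It is a representation of the finite commutative group scheme $\ker\operatorname{Fr}$, so it contains an eigenvector.

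The eigenvector descends to a nonzero section of $N\otimes Q$ vanishing at $\operatorname{Fr}(y')$, where $Q$ is one of the finitely many line bundles with $\operatorname{Fr}^*Q$ trivial. But each $N\otimes Q$ has a unique theta divisor, and for general $N$ none of these contains $\operatorname{Fr}(y')$. This is a contradiction. ∎

### 3.2. Proof of Theorem 3

The limit is given by Mumford's construction [Ale02, §§5.6–5.7], which we recall for $m=2$ in Section 4.4. The variety $Y$ is the reduced central fiber of a toroidal family with trivial canonical class. Its normalization is the disjoint union of the $Y_\delta$, where $\delta$ runs over the maximal cells of an $m\Lambda$-periodic tiling, modulo $m\Lambda$. The conductor is $\partial Y_\delta$, and the Cartier divisor $D$ restricts to a divisor as in Proposition 3.1. Distinct cells have disjoint interiors, so the proposition applies. ∎

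## 4. Varieties with $K^n=2\cdot n!$

### 4.1. Set-up and notation

Fix $0\le r\le n$ and put $\Lambda=\mathbb Z^r$. Write $v=(\lambda,u)\in\Lambda\oplus\mathbb Z^{n-r}$, and accordingly
$$\xi=(\xi_1,\xi_2),\qquad \tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2^T&\tau_3\end{pmatrix},\qquad x^\lambda=e(\lambda\cdot\xi_1).$$
Let $c_\lambda$ be the vector $(c_{\lambda,u})_{u\bmod2}$. Then (2.1) becomes $f=\sum_{\lambda\in\Lambda} f_\lambda x^\lambda$, with
$$f_\lambda=e\big(\tfrac14\tau_1[\lambda]\big)\sum_u c_{\lambda,u}\,e\big(\tfrac14\tau_3[u]+u\cdot(\xi_2+\tfrac12\tau_2^T\lambda)\big).\tag{4.1}$$

Let $G$ be the quotient of $\mathbb C^n$ by $\mathbb Z^n$ and the last $n-r$ columns of $\tau$. It is an extension of $A'=A_{\tau_3}$ by a torus with character lattice $\Lambda$, and $A_\tau=G/\Lambda$. Let $L'$ be the theta bundle of $A'$; it has the same pullback to $G$ as $L$. Formula (4.1) identifies the space of vectors $c_\lambda$ with $H^0(A',L'^2\otimes P_\lambda)$.

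The factor of automorphy of $\theta$ makes $\Lambda$ act on the sum of the sheaves
$$R_{k,\lambda}=L'^k\otimes P_\lambda\,x^\lambda ,$$
fixing $f$. An element $y\in\Lambda$ sends $R_{k,\lambda}$ to $R_{k,\lambda+ky}$. The matrix $\tau_1$ enters this map only through the scalar
$$e\big(\lambda\cdot\tau_1y+\tfrac k2\tau_1[y]\big).\tag{4.2}$$
The group $G$, the coefficients $f_\lambda$ and this action make sense without any positivity of $\operatorname{Im}\tau_1$. They are defined for every point $z=(\tau_1,\tau_2,\tau_3,c)$ of
$$Z_r=\big(\operatorname{Sym}_r(\mathbb C)/\operatorname{Sym}_r(8\mathbb Z)\big)\times\mathbb C^{r(n-r)}\times\mathbb H_{n-r}\times\mathbb P^{2^n-1}.$$

### 4.2. Tilings and toric charts

Call $g\colon\Lambda_{\mathbb R}\to\mathbb R$ *admissible* if $g(\lambda)-\frac14B[\lambda]$ is $2\Lambda$-periodic for some symmetric form $B=B_g$. Equivalently,
$$g(\lambda+2y)=g(\lambda)+B(\lambda+y,y)\quad\text{for all }y\in\Lambda.\tag{4.3}$$

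**Definition 4.1.** A *regular tiling* $\Delta$ is a decomposition of $\Lambda_{\mathbb R}$ into bounded lattice polytopes which are the domains of linearity of a convex admissible function. For such a tiling we define:

- $W_\Delta$, the space of continuous admissible functions that are affine on each cell and vanish at $0$;
- $\sigma_\Delta\subset W_\Delta$, the cone of convex functions;
- $N_\Delta\subset W_\Delta$, the lattice of functions whose affine pieces map $\Lambda$ into $8\mathbb Z$.

For $r=0$ there is a single tiling, with $W_\Delta=0$.

The cone $\sigma_\Delta$ is rational and full-dimensional, and contains no line. For $g\in\sigma_\Delta$ the form $B_g$ is positive semidefinite. Along its radical $g$ is convex and bounded, hence constant. So $B_g$ is definite for $g$ in the interior of $\sigma_\Delta$.

By (4.3), $B_g$ has entries in $8\mathbb Z$ for $g\in N_\Delta$. So the torus $T_\Delta=(W_\Delta\otimes\mathbb C)/N_\Delta$ acts on $Z_r$ by
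$$\tau_1\mapsto\tau_1+B_g,\qquad c_\lambda\mapsto e\big(g(\lambda)-\tfrac14B_g[\lambda]\big)\,c_\lambda .$$
This multiplies $f_\lambda$ by $e(g(\lambda))$. Let $Z_\Delta\subset Z_r$ be the open set where $c_v\ne0$ for all vertices $v$ of $\Delta$. A function in $W_\Delta$ that is constant on the vertices is zero. Hence $T_\Delta$ acts on $Z_\Delta$ properly, with finite stabilizers.

**Definition 4.2.** Let $U_\Delta\supset T_\Delta$ be the affine toric variety of $\sigma_\Delta$, with fixed point $o$. Using the antidiagonal action, set
$$\overline Z_\Delta=(U_\Delta\times Z_\Delta)/T_\Delta,\qquad S_\Delta=(\{o\}\times Z_\Delta)/T_\Delta .$$

The space $\overline Z_\Delta$ is normal and locally toric. It contains $Z_\Delta$ as a dense open set, and $S_\Delta$ is irreducible of codimension $\dim\sigma_\Delta$. Near a point of $S_\Delta$, the matrix $\operatorname{Im}\tau_1$ is large and positive while $\tau_2,\tau_3$ stay in compact sets. So $\operatorname{Im}\tau>0$ there.

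Let $\Gamma_r\subset\Gamma$ be the stabilizer of the isotropic lattice spanned by the first $r$ vectors of $\mathbb Z^n$. It is generated by three kinds of elements:

- integral translations of $\tau$, which rescale the $c_v$ by roots of unity;
- changes of basis of $\mathbb Z^n$ preserving $\{\lambda=0\}$, which permute the $c_v$ and act on the index $\lambda$ through $\mathrm{GL}(\Lambda)$;
- $\mathrm{Sp}(2n-2r,\mathbb Z)$, which acts linearly on each vector $c_\lambda$, transforms $(\tau_2,\tau_3)$, and adds a function of $(\tau_2,\tau_3)$ to $\tau_1$.

Thus $\gamma\in\Gamma_r$ acts on tilings through $\mathrm{GL}(\Lambda)$ and induces isomorphisms $\overline Z_\Delta\to\overline Z_{\gamma\Delta}$. We write $\Gamma_\Delta$ for the stabilizer of $\Delta$.

### 4.3. The degenerate varieties

**Definition 4.3.** For $z\in Z_\Delta$ consider the graded algebra
$$\mathcal R=\mathcal O_{A'}\oplus\bigoplus_{k\ge1,\ \lambda\in\Lambda}R_{k,\lambda}.$$
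The product of $R_{k,\lambda}$ and $R_{k',\lambda'}$ is the usual one if $2\lambda/k$ and $2\lambda'/k'$ lie in a common cell of $\Delta$, and is zero otherwise.

The scheme $\widetilde Y=\operatorname{Proj}_{A'}\mathcal R$ is a locally finite union of the $Y_\delta$, with $H=L'^2$. The sheaf $\mathcal O(2)$ is invertible, and $f$ is a section of it. Set
$$Y(z)=\widetilde Y/\Lambda,\qquad D(z)=\{f=0\},\qquad X(z)=\operatorname{Spec}_{Y(z)}\big(\mathcal O\oplus\mathcal O(-1)\big),$$
with multiplication $\mathcal O(-1)^{\otimes2}\to\mathcal O(-2)\xrightarrow{\,f\,}\mathcal O$. In other words, $X(z)$ is given by $w^2=f$, with $\deg w=1$.

For $g\in W_\Delta\otimes\mathbb C$ put $\hat g(k,\lambda)=\frac k2\,g(2\lambda/k)$. By (4.3),
$$\hat g(k,\lambda+ky)-\hat g(k,\lambda)=B_g(\lambda,y)+\tfrac k2B_g[y].\tag{4.4}$$
Multiplying each $R_{k,\lambda}$ by $e(\hat g(k,\lambda))$ is an automorphism of $\mathcal R$. By (4.2) and (4.4), it carries the section $f$ and the $\Lambda$-action for $z$ to those for $g\cdot z$. So the cover depends only on the image $s\in S_\Delta$ of $z$, and we also write $X(s)\to Y(s)$.

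### 4.4. One-parameter degenerations

For $g\in N_\Delta$, let $t^g$ be the corresponding one-parameter subgroup of $T_\Delta$. By an *arc* we mean the germ of a holomorphic disc whose points $t\ne0$ correspond to smooth covers $X(\tau,c)$.

**Lemma 4.4.** *After a finite base change, every arc in $\overline M_n^{\,\nu}$ has the form $t^g\cdot z(t)$ for some $r$ and $\Delta$. Here $g\in N_\Delta$ lies in the interior of $\sigma_\Delta$, and $z(t)\in Z_\Delta$ is holomorphic at $0$. The same holds for every arc in $\overline Z_\Delta$ centered on $S_\Delta$.*

*Proof.* The second statement follows by lifting to $U_\Delta\times Z_\Delta$.

For the first, lift the arc to $\mathcal A_n(4,8)\times\mathbb P^{2^n-1}$. Then $c(t)$ is meromorphic. We use the usual normal form of degenerating periods [Nam80]. In a suitable symplectic basis, $\tau_1(t)-B\frac{\log t}{2\pi i}$, $\tau_2(t)$ and $\tau_3(t)$ are holomorphic at $0$, with $B$ positive definite and $\tau_3(0)\in\mathbb H_{n-r}$. Put
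$$h(\lambda)=\tfrac14B[\lambda]+\operatorname{ord}_tc_\lambda(t),$$
and let $g$ be the largest convex function with $g\le h$ on $\Lambda$.

Since $h$ satisfies (4.3) and grows quadratically, $g$ is admissible and defines a regular tiling $\Delta$. Moreover $g=h$ at the vertices. After a base change and a rescaling of $c$, we have $g\in N_\Delta$. Then $z(t)=t^{-g}\cdot(\tau(t),c(t))$ is holomorphic, with $z(0)\in Z_\Delta$. ∎

**Proposition 4.5.** *The stable limit of the arc $t^g\cdot z(t)$ is $X(z(0))$, with its covering involution. It is Cohen–Macaulay, and $2K$ is Cartier.*

*Proof.* Over the abelian scheme $A_{\tau_3(t)}$, consider the graded algebra with summands $t^{\hat g(k,\lambda)}R_{k,\lambda}$. The exponents are integers, and convexity of $g$ makes this sum closed under multiplication. By (4.2) and (4.4) it is $\Lambda$-invariant. Its reduction modulo $t$ is $\mathcal R$.

Mumford's construction [Mum72], [Ale02, §§5.6–5.7] takes the quotient of its Proj by $\Lambda$. The result is a flat projective family $\mathcal Y$ with general fiber $A_{\tau(t)}$ and central fiber $Y=Y(z(0))$. The pair $(\mathcal Y,Y)$ is locally a toric variety with its boundary, times a smooth factor, and $K_{\mathcal Y}+Y\sim0$. The section $f$ defines a relatively ample Cartier divisor $\mathcal D$ restricting to $D(z(0))$. By Proposition 3.1 with $m=2$ and inversion of adjunction, $(\mathcal Y,Y+\frac12\mathcal D)$ is log canonical.

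Define $\pi\colon\mathcal X=\operatorname{Spec}_{\mathcal Y}(\mathcal O\oplus\mathcal O(-1))\to\mathcal Y$ by $w^2=f$. This is a flat family with central fiber $X=X(z(0))$. Locally, $\mathcal O$ and $\mathcal O(-1)$ are graded pieces of a normal toric ring having a unit of degree $2$. By Hochster's theorem they are Cohen–Macaulay. Hence so are $\mathcal X$ and $X$.

The map $\pi$ is étale over the generic points of $Y$. So $X$ is reduced, $\mathcal X$ is normal, and
$$K_{\mathcal X}+X=\pi^*\big(K_{\mathcal Y}+Y+\tfrac12\mathcal D\big).$$
Therefore $(\mathcal X,X)$ is log canonical, and $2K_{\mathcal X}\sim\pi^*\mathcal D$ is Cartier and relatively ample. By adjunction, $X$ is the stable limit. ∎

### 4.5. Proof of Theorem 1

Fix $s\in S_\Delta$. The classifying map $\phi$ to $\overline M_n^{\,\nu}$ is defined on a dense open subset of a neighborhood of $s$ in $\overline Z_\Delta$.

**Step 1: $\phi$ extends holomorphically to $s$.** The theta constants are bounded near $s$, so they extend holomorphically. The ratios of the $c_v$ are meromorphic. By Section 2.2, $\phi$ is meromorphic.

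Every point of its graph over $s$ is the center of an arc. By Lemma 4.4 and Proposition 4.5, each of them maps to $[X(s)]\in\overline M_n$. So the fiber of the graph over $s$ is finite. As $\overline Z_\Delta$ is normal, $\phi$ is holomorphic at $s$.

By Lemma 4.4 again, every point of $\overline M_n^{\,\nu}$ equals $\phi(s)$ for some $\Delta$ and some $s\in S_\Delta$. This proves (3).

**Step 2: near $s$, the fiber of $\phi$ through $s$ lies in $S_\Delta$.** The components of the double locus of $Y(s)$ correspond to the walls (codimension one cells) of $\Delta$ modulo $2\Lambda$. By Section 2.2, their number is determined by $\phi(s)$.

A nearby point $s'\notin S_\Delta$ is the center of an arc $t^{g'}\cdot z(t)$, with $z(t)\in Z_\Delta$ and $g'$ in a proper face of $\sigma_\Delta$. The function $g'$ descends to the quotient of $\Lambda_{\mathbb R}$ by the radical of $B_{g'}$. The function $h$ of Lemma 4.4 for this arc is at least $g'$, with equality at the images of the vertices of $\Delta$. So its convex envelope is $g'$.

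Each wall of $g'$ comes from walls of $\Delta$ along which $g'$ bends, and there is a wall of $\Delta$ along which it does not bend. So the tiling for $s'$ has fewer classes of walls, and $\phi(s')\ne\phi(s)$.

**Step 3: the fibers of $\phi|_{S_\Delta}$ are discrete.** Let $z_a$ be a holomorphic curve in $Z_\Delta$ along which the pairs $(Y,D)$ are isomorphic. After passing to a small disc around a general value of $a$, which we call $0$, we may choose isomorphisms depending holomorphically on $a$ and starting at the identity. They lift to $\widetilde Y$ and preserve each $Y_\delta$ and its open orbit.

An isomorphism between semiabelian varieties is a group isomorphism followed by a translation. By continuity the group isomorphism respects the bases of the period lattices. So $(\tau_2,\tau_3)$ is constant, and on $Y_\delta$ the isomorphism is a translation by an element of $G$. On the closed orbit at a vertex $v$ it preserves the ample bundle $L'^2\otimes P_v$. By continuity it is trivial on $A'$, so it lies in the torus. Consequently
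$$f_\lambda(z_a)=e(g_\delta(\lambda))\,f_\lambda(z_0)\qquad\text{for }\lambda\in\delta\cap\Lambda,$$
where $g_\delta$ is a complex affine function, holomorphic in $a$ and zero for $a=0$.

Since $f_v\ne0$ at the vertices, the $g_\delta$ agree there and glue to a function $g$. By (4.1), $g$ satisfies (4.3) at the vertices with $B=\tau_1(a)-\tau_1(0)$. Both sides of (4.3) are affine on each cell, so it holds everywhere. Thus $z_a\in T_\Delta\cdot z_0$, and the curve is constant in $S_\Delta$.

By Steps 2 and 3, $\phi$ is finite near $s$. It is therefore open, since its target is normal and of the same dimension.

**Step 4: identifications.** Suppose $s\in S_\Delta$ and $s'\in S_{\Delta'}$, of ranks $r$ and $r'$, have the same image. Take an irreducible component $C$ of the fiber product of the two germs that dominates the base. Choose an arc in $C$ centered at $(s,s')$. We require that for $t\ne0$ both maps $\phi$ are étale and the stabilizers in $\Gamma$ are $\{\pm1\}$.

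Lift the two projections of the arc to $\Omega$, over the universal cover of the punctured disc. As $\Gamma$ is countable, the lifts differ by a single $\gamma\in\Gamma$. This element conjugates the two unipotent monodromies, which are translations by definite forms of ranks $r$ and $r'$. So $r=r'$ and $\gamma\in\Gamma_r$.

An arc determines its tiling by the recipe of Lemma 4.4. Hence $\gamma\Delta=\Delta'$ and $\gamma s=s'$, and $C$ is the graph of $\gamma$. Conversely, $\phi$ is invariant under $\Gamma_r$.

This gives the stratification in (1). Taking $s=s'$, we see that the germ of $\overline M_n^{\,\nu}$ is the quotient of $(\overline Z_\Delta,s)$ by the stabilizer of $s$, which acts through a finite group. This proves (2). Finally, the tiling found in Step 2 depends only on a face of $\sigma_\Delta$. So the stratification is locally finite, and by compactness it is finite. ∎

### 4.6. Two consequences

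**Corollary 4.6.** *The boundary $\overline M_n\setminus M_n$ has an irreducible component of codimension $2^n-1$.*

*Proof.* Let $A$ be very general, so that $\mathrm{NS}(A)=\mathbb Z\Theta$. If $D\in|2\Theta|$ is reduced, then $\lfloor\frac12D\rfloor=0$, and $(A,\frac12D)$ is klt by [Hac99]. Then $X$ is Gorenstein and klt, hence canonical.

The other members of $|2\Theta|$ are doubles of finitely many translates of $\Theta$. For them $X$ consists of two copies of $A$ glued along a theta divisor. Such an $X$ does not also occur in a stratum with $r>0$. Indeed, there the components of $Y$ are uniruled, while neither $A$ nor a quotient of $A$ by an involution is. So these varieties sweep out components of the boundary of dimension $n(n+1)/2$. ∎

Let $\iota$ be the lift of $-1$ to $X$ that fixes the function $\theta/w$.

**Corollary 4.7.** *Let $n\ge3$. For smooth $X$, the quotient $X/\iota$ is simply connected and terminal, with $K$ ample and $K^n=n!$. These quotients are dense in an irreducible component of the moduli space of stable varieties, whose normalization is $\overline M_n^{\,\nu}$.*

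*Proof.* A smooth $D$ misses the half-periods. So $\iota$ has two fixed points over each even half-period, and no others. The quotient has isolated points of type $\frac12(1,\dots,1)$.

One has $\pi_1(X)=\pi_1(A)$ [Cor81]. By [Arm68], $\pi_1(X/\iota)$ is the quotient of $\pi_1(A)\rtimes\{\pm1\}$ by the subgroup generated by the reflections in even half-periods. The origin and the halves of the $2n$ standard basis vectors are even, so this quotient is trivial.

The singularities are rigid [Sch71], so small deformations of $X/\iota$ lift to $X$. Thus the quotients are dense in a component $\overline M'$. By simple connectedness, $X$ is the unique double cover of $X/\iota$ branched exactly at the singular points.

The involution $\iota$ extends to stable limits. Taking quotients therefore defines a birational morphism $\overline M_n^{\,\nu}\to\overline M'$. It halves the CM degree of every complete curve, so it is finite. ∎

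## 5. Surfaces with $p_g=q=2$ and $K^2=4$

### 5.1. Minimal degenerations

For $r=1$ there are three tilings, with vertex sets $2\mathbb Z$, $1+2\mathbb Z$ and $\mathbb Z$. Their cones have dimensions $1$, $1$ and $2$.

**Lemma 5.1.** *For $r=2$, every regular tiling has $\dim\sigma_\Delta\ge2$.*

*Proof.* Let $V,E,F$ be the numbers of vertices, edges and polygons modulo $2\Lambda$. Then $V-E+F=0$, and the areas of the $F$ polygons add up to $4$.

A piecewise affine function with periodic bending becomes an element of $W_\Delta$ after adding a unique affine function. So $W_\Delta$ is the space of bending parameters on the $E$ edges, subject to two balancing conditions at each vertex. The conditions summed over all vertices hold identically. Therefore
$$\dim\sigma_\Delta\ge E-2(V-1)=F-V+2 .$$

Suppose $F<V$. The total number of sides of the polygons is then $2E\ge4F+2$. A lattice polygon with $k\ge5$ sides has an interior lattice point, so its area is at least $k/2$ by Pick's formula. Hence exactly one polygon $\delta$ has more than four sides, and it has at least six. Its interior point is not congruent modulo $2\Lambda$ to a vertex. So $V\le3$ and $F\le2$.

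If $F=2$, then $V=3$ and the numbers of sides are $(7,3)$ or $(6,4)$. Comparing areas shows that $\delta$ has exactly one interior lattice point. Among the sixteen such polygons there is no heptagon, and the only hexagon has area $3$. The $2\Lambda$-translates of this hexagon leave two classes of triangles uncovered. This contradicts $F=2$.

If $F=1$, then $\delta$ tiles the plane by translations. So it is a hexagon whose alternate vertices are congruent modulo $2\Lambda$. The midpoints of the diagonals joining three alternate vertices are interior lattice points. Pick's formula gives area at least $5$, again a contradiction. ∎

### 5.2. Proof of Theorem 2

By Theorem 1 and Lemma 5.1, exactly two divisors of $\overline M_2^{\,\nu}$ lie outside $\Omega/\Gamma$. On each, the general $Y$ is a $\mathbb P^1$-bundle over an elliptic curve $A'$ with two disjoint sections glued, and $D$ is reduced. So the double curve of $X$ is the preimage of the double curve $A'$ of $Y$.

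- If the vertices $v$ are even, this preimage is the curve $w^2=f_v$. It is a double cover of $A'$ branched at two points, of genus $2$.
- If the vertices are odd, no summand of $\mathcal R$ of odd degree survives on $A'$. The reduced preimage is then $A'$ itself, of genus $1$.

The two divisors therefore have distinct images in $\overline M_2$.

It remains to find the divisors of singular surfaces in $\Omega/\Gamma$. Since $|2\Theta|$ is free on every $A$, each of them dominates the moduli space of abelian surfaces.

For indecomposable $A$, the system $|2\Theta|$ embeds $A/\pm1$ as a Kummer quartic. The curve $D$ is singular iff the corresponding plane is tangent to the quartic or passes through one of its sixteen nodes. The tangent planes form an irreducible family, and a general one gives a surface with two nodes. A general plane through a node gives a surface with one node.

The group $\Gamma$ has two orbits on the half-periods: the six on $\Theta$ and the ten off it. This gives three divisors in all. They remain distinct in $\overline M_2$, because the covering map of a nodal surface is its Albanese map. ∎
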